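\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ddd}{\mathbb{D}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\rrr}{\mathcal{R}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\an}{\mathfrak{A}}
\newcommand{\sao}{\mathcal{S}_\mathfrak{A}(\Omega)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newenvironment{pf}{\noindent {\em Proof}.\ \ }{\hspace*{\fill}\rule{.5ex}{1.4ex}\,\medskip}

\title{Real P\'olya-Schur problems and a Lefschetz theorem for invertible elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A linear operator on complex polynomials that preserves the absence of zeros in a bounded domain has rank at most one or is a product-composition operator. For real polynomials, and for the real minimum-phase signals that motivate the question, this is false. We classify the real operators. Exactly one further family occurs, consisting of integral operators such as the Hilbert matrix, and causality eliminates it. The classification rests on a lifting theorem for arbitrary commutative unital Banach algebras, real or complex: apart from explicit elementary exceptions, finitely many bounded linear functionals can be steered at will, continuously in parameters, without leaving the group of invertible elements. This yields a real Gleason-Kahane-\.Zelazko theorem in every finite codimension. It also yields a theorem of Lefschetz type, which describes the homotopy type of the set of invertible elements in any closed subspace of finite codimension.
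\end{abstract}

\section{Introduction\label{sec-introduction}}

Call a function stable on a set $\Omega\subset\complex$ if it vanishes nowhere on $\Omega$. Throughout this paper $\sss(\Omega)$ consists of $0$ and the \emph{real} polynomials that are stable on $\Omega$. The real P\'olya-Schur problem asks for all linear maps
\[
A:\real[z]\rightarrow\real[z]\quad\mbox{ such that }\quad A(\sss(\Omega_1))\subset\sss(\Omega_2).
\]
Nothing is lost by taking the sets to be symmetric, that is, invariant under conjugation.

Borcea and Br\"and\'en \cite{BoBr} solved the complex form of the problem for circular domains and their boundaries, and the real form for real-rooted polynomials. Zeros confined to a strip or an interval are treated in \cite{BrCh,Int}. For a bounded zero-free region and complex coefficients, Gibson and Lamoureux \cite{GiLa} found a constructive answer: a preserver of rank at least two is a product-composition operator
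\[
M_\psi C_\varphi\,p=\psi\cdot(p\circ\varphi).
\]
Their motivation, as in \cite{GiLaMa}, was to identify the linear filters that preserve minimum-phase signals, which correspond to outer functions in the Hardy space of the unit disk $\ddd$.

Seismic signals are real, however, and a filter that preserves real minimum-phase signals need not preserve complex ones. Consider the operators
\begin{equation}\label{examples}
f\mapsto\int_0^1\frac{f(t)}{1-tz}\,dt\qquad\mbox{ and }\qquad
p\mapsto\int_{-1}^1\frac{(1-z^2)\,p(t)}{1-2tz+z^2}\,\frac{dt}{\pi\sqrt{1-t^2}}.
\end{equation}
The first is the Hilbert matrix. The second is the bijection of $\real[z]$ that sends the Chebyshev polynomial $T_k$ to $z^k$. Both kernels have positive real part for $z\in\ddd$, and a real function stable on $\ddd$ has constant sign on $(-1,1)$. So both operators preserve real stability, although neither has the form $M_\psi C_\varphi$.

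The difference comes from the Gleason-Kahane-\.Zelazko theorem \cite{Gl,KaZe}, by which a hyperplane without invertible elements in a complex commutative unital Banach algebra is a maximal ideal. Applied to the functionals $p\mapsto(Ap)(z)$, that theorem accounts for the rigidity of the complex problem; see Mashreghi and Ransford \cite{MaRa}. In the real problem two things go wrong. The theorem fails over $\real$, and the equation $(Ap)(z)=0$ defines a subspace of codimension two. Higher codimension is delicate even over $\complex$. Following Warner and Whitley \cite{WaWh}, it has been studied for $C(X)$, for algebras of smooth functions, and for certain regular self-adjoint algebras \cite{Ja85,GaRa,Ra}; see the survey \cite{Ja91}. Functionals on real $C(X)$ are treated in \cite{FaWh}. These results do not cover the disk algebra.

We have two aims: (i) to solve the real P\'olya-Schur problem for bounded regions; and (ii) to describe the invertible elements in a subspace of finite codimension, over either field, including the topology of the set they form.

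Let $\Omega$ be a symmetric domain, meaning a non-empty, connected, symmetric open set. Such a set meets $\real$. Write $\an(\Omega)$ for the analytic functions on $\Omega$ that are real on $\Omega\cap\real$, and $\sao$ for the stable ones together with $0$. Call $A:\real[z]\rightarrow\an(\Omega)$ an \emph{averaging operator} over $[\alpha,\beta]$ if
\begin{equation}\label{averaging}
(Ap)(z)=\int p(t)K_z(t)\,d\mu(t)\qquad(z\in\Omega),
\end{equation}
where $\mu$ is a probability measure on $[\alpha,\beta]$, the map $z\mapsto K_z\in L^\infty(\mu)$ is analytic, and for each $z\in\Omega$ there is a $c\in\complex$ such that $\re(cK_z)$ is a non-negative, non-zero element of $L^\infty(\mu)$.

\begin{thm}[Real Structure Theorem]\label{thm-Structure}
Let $\Omega$ be a symmetric domain. A linear map $A:\real[z]\rightarrow\an(\Omega)$ sends $\sss(\ddd)$ into $\sao$ exactly when one of the following holds:
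\begin{enumerate}
\item $Ap=\nu(p)\psi$, where $\nu:\real[z]\rightarrow\real$ is linear and $\psi\in\sao$;
\item $A=M_\psi C_\varphi$, where $\psi\in\sao$ and $\varphi\in\an(\Omega)$ is non-constant with $\varphi(\Omega)\subset\ddd$;
\item $A$ is an averaging operator over $[-1,1]$.
\end{enumerate}
\end{thm}

For the second aim, let $B$ be a commutative real Banach algebra with unit of norm one, and let $G$ be its group of invertible elements. Complex algebras are included by restriction of scalars. Let $X$ be the compact space of characters, that is, of unital real-linear homomorphisms $x:B\rightarrow\complex$, and write $f(x)$ for $x(f)$. Conjugation $x\mapsto\bar x$ acts on $X$, and its fixed points form the set $X_\real$ of real characters. Call a functional $\lambda:B\rightarrow\real$ \emph{elementary} if
\begin{equation}\label{elementary}
\lambda(f)=\int_{X_\real}f\,d\mu+\sum_{j=1}^k\re\bigl(c_jf(x_j)\bigr)
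\end{equation}
for a finite signed measure $\mu$ and finitely many $c_j\in\complex$ and $x_j\in X$. (All measures are regular Borel measures.) In a complex algebra $X_\real$ is empty and only the finite sum remains. Our main result says that no other functional imposes any constraint on invertible elements.

\begin{thm}[Lifting Theorem]\label{thm-Lifting}
Let $L:B\rightarrow\real^n$ be bounded and linear, and set
\[
W=\{v\in\real^n\,|\,\xi\cdot v=0\mbox{ for every }\xi\in\real^n\mbox{ such that }\xi\cdot L\mbox{ is elementary}\}.
\]
Let $Y$ be a compact Hausdorff space, and let $u:Y\rightarrow G$ and $v:Y\rightarrow W$ be continuous. Then there is a continuous map $a:Y\rightarrow B$, vanishing wherever $v$ vanishes, such that
\[
L\bigl(u(y)e^{a(y)}\bigr)=L\bigl(u(y)\bigr)+v(y)\qquad(y\in Y).
\]
\end{thm}

For small $v$ this is linear algebra. The content is that $v$ may be arbitrarily large.

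In \S\ref{sec-subspaces} we deduce that intersecting $G$ with a closed subspace of finite codimension leaves its weak homotopy type unchanged, unless a non-zero elementary functional vanishes on the subspace. We also obtain the real Gleason-Kahane-\.Zelazko theorem (both statements are in Theorem~\ref{thm-Lefschetz}). The homotopy statement is an analogue of the Zariski-Lefschetz theorem on linear sections of hypersurface complements \cite{HaLe}, and it appears to be new already for a complex hyperplane in the disk algebra. When the linear conditions are periods along curves, related parametric results are known in the theory of minimal surfaces \cite{FoLa}. In \S\ref{sec-general} we prove Theorem~\ref{thm-Structure} and extend it to arbitrary bounded regions (Theorem~\ref{thm-General}). In \S\ref{sec-outer} we classify the operators that preserve real minimum-phase signals (Theorem~\ref{thm-Outer}).

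The lifting theorem itself is established in \S\ref{sec-proof}, independently of \S\ref{sec-applications}. Some remaining questions are collected in \S\ref{sec-conclusions}.

\section{Applications of the lifting theorem\label{sec-applications}}

We begin with general algebras, and then specialize to polynomials and to Hardy space.

\subsection{Subspaces of finite codimension\label{sec-subspaces}}

\begin{thm}\label{thm-Lefschetz}
Let $M\subset B$ be a closed real subspace of finite codimension, and let $M_0\supset M$ be the common kernel of the elementary functionals that vanish on $M$.
\begin{enumerate}
\item The inclusion $M\cap G\rightarrow M_0\cap G$ is a weak homotopy equivalence.
\item $M$ contains no exponential $e^a$, $a\in B$, if and only if it is annihilated either by a non-real character or by a probability measure on $X_\real$.
\end{enumerate}
\end{thm}

\begin{pf}
Choose a bounded linear $L:B\rightarrow\real^n$ with kernel $M$. Then $M_0=L^{-1}(W)$.

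Let $u$ map a closed ball $D$ of dimension $k\geq0$ continuously into $M_0\cap G$, with $u(\partial D)\subset M$. Apply Theorem~\ref{thm-Lifting} on $D\times[0,1]$ with $v(y,t)=-tL(u(y))$. The homotopy $u(y)e^{a(y,t)}$ starts at $u$, is constant on $\partial D$, stays in $M_0\cap G$, and ends in $M\cap G$. This proves part 1.

An exponential is non-zero on $X$ and positive on $X_\real$, which gives one direction of part 2. Suppose now that $M$ is annihilated in neither of the stated ways. By Theorem~\ref{thm-Lifting}, with $Y$ a point, it is enough to find an exponential in $M_0$. We may assume $M_0\neq B$.

Let $L_0$ be the map whose components are a basis of the elementary functionals vanishing on $M$. Let $x_1,\ldots,x_k$ be the non-real characters that occur in these components, one from each conjugate pair. Then $L_0=L'\iota$, where
\[
\iota:B\rightarrow B'=C(X_\real,\real)\times\complex^k
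\]
is restriction and $L'$ is bounded. The range of $\iota$ is dense. Indeed, its projection to the first factor is dense by the Stone-Weierstrass theorem. Moreover, some $g\in B$ takes $2k$ distinct values at the points $x_j,\bar x_j$. By Runge's theorem, real polynomials in $g$ then approximate every element of $\{0\}\times\complex^k$.

By the Hahn-Banach theorem some $f\in M$ is strictly positive on $X_\real$. No $x_j$ annihilates $M$, so after a small perturbation within $M$ we also have $f(x_j)\neq0$ for all $j$. Thus $\iota f=e^{a'}$ for some $a'\in B'$, and $L'(e^{a'})=0$. Lemma~\ref{lem-transfer} below, with $Y$ a point and $u=1$, gives $a\in B$ such that $L_0(e^a)=0$.
\end{pf}

Part 2 is the correct real form of the Gleason-Kahane-\.Zelazko theorem. In codimension one it can also be read off from the representation theorem for Archimedean semirings \cite{Kr}. That argument depends on convexity, and it does not apply in codimension two, the case needed next. For complex algebras the second alternative disappears, leaving the property studied in \cite{Ja85,Ra,Ja91}.

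\subsection{Real P\'olya-Schur problems\label{sec-general}}

In this subsection and the next, $B$ is the real disk algebra, the uniform closure of $\real[z]$ on $\overline{\ddd}$. Here $X=\overline{\ddd}$ and $X_\real=[-1,1]$. Let $\Sigma=G\cap\real[z]$ be the set of real polynomials that are stable on $\overline{\ddd}$.

\begin{prop}\label{prop-dichotomy}
Let $\Omega$ be a symmetric domain and $z_0\in\Omega\cap\real$. Suppose that $A:\real[z]\rightarrow\an(\Omega)$ is linear, and that $Ap$ is stable on $\Omega$ for every $p\in\Sigma$. Then either $A$ is as in item 2 of Theorem~\ref{thm-Structure}, or $A$ is an averaging operator over $[-1,1]$ for which $K_{z_0}$ is a non-zero constant.
\end{prop}

\begin{pf}
Dividing by the stable function $A1$, we may assume that $A1=1$. If $\|p\|\leq1/2$, then $p-t\in\Sigma$ for all real $t$ with $|t|>1/2$. Hence $Ap$ maps $\Omega$ into the slit plane $\complex\setminus\{t\in\real\,|\,|t|\geq1\}$, and $(Ap)(z_0)\in[-1/2,1/2]$. By the Schwarz-Pick lemma these functions are locally uniformly bounded. So $L_zp=(Ap)(z)$ extends to a bounded real-linear map $L_z:B\rightarrow\complex$ that depends continuously on $z$.

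Polynomials are dense in $\ker L_z$, since it has finite codimension. As $G$ is open, $\ker L_z$ contains no invertible element. By Theorem~\ref{thm-Lefschetz}, at each $z\in\Omega$ one of the following holds:
\begin{itemize}
\item[(a)] for some $c$ with $|c|=1$, the functional $\re(cL_z)$ is given by a non-zero positive measure on $[-1,1]$;
\item[(b)] $L_z$ maps $B$ onto $\complex$, and $L_zf=\alpha f(w)+\beta f(\bar w)$ for some $\alpha,\beta\in\complex$ and some non-real $w\in\overline{\ddd}$.
\end{itemize}
(In case (b) the kernel of $L_z$ equals that of evaluation at $w$, because the latter has codimension two.) Since $L_{z_0}$ is real-valued, it is integration against a probability measure $\mu$ on $[-1,1]$.

Suppose first that (a) fails at some $z_1$. Then it fails on a disk $\Delta$ about $z_1$. For otherwise, passing to a limit, some $\re(cL_{z_1})$ with $|c|=1$ would be given by a positive measure, and this measure would be non-zero because $L_{z_1}$ is onto. So (b) holds on $\Delta$, with $\alpha,\beta,w$ depending on $z$. There the moments $\varphi_k=A(z^k)$ satisfy
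\[
\varphi_{k+2}=2(\re w)\varphi_{k+1}-|w|^2\varphi_k,\qquad\varphi_2-\varphi_1^2=\alpha\beta(w-\bar w)^2.
\]
If $\varphi_2\neq\varphi_1^2$ on some subdisk, the recurrences for $k=0,1$ can be solved there for $\re w$ and $|w|^2$. These functions are then analytic and real, hence constant. It follows that $A$ annihilates a polynomial $(z-w)(z-\bar w)$, which contradicts $\int|t-w|^2\,d\mu(t)>0$. Therefore $\alpha\beta=0$ on $\Delta$. Since $\alpha+\beta=1$, we get $\varphi_k=\varphi_1^k$ on $\Delta$, and so on $\Omega$. Thus $A=C_\varphi$ with $\varphi=\varphi_1$. Boundedness of each $L_z$ gives $|\varphi|\leq1$. The function $\varphi$ is real at $z_0$ and non-real at $z_1$, so it is non-constant and maps $\Omega$ into $\ddd$.

Suppose next that (a) holds throughout $\Omega$. If a polynomial $p$ is strictly positive on $[-1,1]$, then $Ap+t=A(p+t)$ is stable for every $t\geq0$. So $Ap$ has an analytic square root with positive real part, real at $z_0$. The standard growth estimate for such functions gives
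\[
|L_zp|\leq C(z)\,(Ap)(z_0)=C(z)\int p\,d\mu,
\]
where $C$ is locally bounded and independent of $p$. Consequently $L_z$ extends to $C([-1,1],\real)$, with $|L_zf|\leq C(z)\int|f|\,d\mu$. It is therefore represented by some $K_z\in L^\infty(\mu)$ of norm at most $C(z)$. The map $z\mapsto K_z$ is locally bounded, and is analytic when paired with a dense subspace of $L^1(\mu)$, so it is analytic. Finally $K_{z_0}=1$, and (a) is the required sign condition on $K_z$.
\end{pf}

Theorem~\ref{thm-Structure} now follows. Let $A(\sss(\ddd))\subset\sao$. If $A$ annihilates no element of $\Sigma$, Proposition~\ref{prop-dichotomy} applies. Suppose instead that $Ap_0=0$ for some $p_0\in\Sigma$. Then for every $p$ we have $Ap=\varepsilon^{-1}A(p_0+\varepsilon p)\in\sao$, on taking $\varepsilon$ small. Evaluation at a real point of $\Omega$ is thus injective on the range of $A$, and item 1 holds.

Conversely, the operators in items 1 and 2 clearly preserve stability. An averaging operator over $[\alpha,\beta]$ sends polynomials strictly positive on $[\alpha,\beta]$ to stable functions. Applying Hurwitz's theorem to $A(\pm p+\varepsilon)$, we see that it sends every $p$ that does not change sign on $[\alpha,\beta]$ into $\sao$. This completes the proof of Theorem~\ref{thm-Structure}.

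\begin{thm}\label{thm-General}
Let $\Omega_1$ be a bounded symmetric set and $\Omega_2$ a symmetric domain. A linear map $A:\real[z]\rightarrow\real[z]$ of rank at least 3 sends $\sss(\Omega_1)$ into $\sss(\Omega_2)$ exactly when one of the following holds:
\begin{enumerate}
\item $A=M_\psi C_\varphi$, where $\psi\in\sss(\Omega_2)$, $\varphi\in\real[z]$ and $\varphi(\Omega_2)\subset\Omega_1$;
\item as a map into $\an(\Omega_2)$, $A$ is an averaging operator over an interval $[\alpha,\beta]$ with $(\alpha,\beta)\subset\Omega_1$.
\end{enumerate}
\end{thm}

\begin{pf}
Sufficiency follows as above. For necessity, compose $A$ with a dilation so that $\Omega_1\subset\ddd$. Because of its rank, $A$ annihilates no element of $\Sigma$, and Proposition~\ref{prop-dichotomy} applies.

If $A=M_\psi C_\varphi$, we argue as in \cite{GiLa}. Every $\psi\varphi^k$ is a polynomial, so $\varphi$ is a polynomial. For $w\notin\Omega_1$ the non-zero polynomial $\psi(\varphi-w)(\varphi-\bar w)$ is stable on $\Omega_2$, whence $w\notin\varphi(\Omega_2)$.

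Otherwise (\ref{averaging}) holds with $K_{z_0}$ a non-zero constant. Let $[\alpha,\beta]$ be the convex hull of the support of $\mu$, and suppose that some $t_0\in(\alpha,\beta)$ lies outside $\Omega_1$. Put $\lambda(g)=\int(t-t_0)g(t)\,d\mu(t)$. For large $S$ the numbers $\lambda(e^{Sz})$ and $\lambda(e^{-Sz})$ have opposite signs. The Taylor polynomials of $e^{sz}$, $|s|\leq S$, of a fixed high degree all lie in $\Sigma$. By the intermediate value theorem one of them, say $g$, satisfies $\lambda(g)=0$.

Let $h$ be any real polynomial with $\lambda(h)=0$. For all small real $\varepsilon$, the polynomial $(z-t_0)(g+\varepsilon h)$ is stable on $\Omega_1$. Its image vanishes at $z_0$, and so is identically zero. Thus $A$ annihilates $(z-t_0)h$ for every such $h$, and $A$ has rank at most 2. This is a contradiction.
\end{pf}

\subsection{Outer preserving operators on real Hardy space\label{sec-outer}}

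Let $H^2_\real$ be the space of functions in $H^2(\ddd)$ with real Taylor coefficients, and let $\ooo$ be the set of outer functions in $H^2_\real$. These are the $Z$-transforms of the real minimum-phase signals. An operator is causal if it maps $z^kH^2_\real$ into itself for every $k\geq0$.

\begin{lem}\label{lem-embedding}
Let $\mu$ be a probability measure on $[-1,1]$ such that $|\int p\,d\mu|\leq C\|p\|_2$ for all $p\in\real[z]$. Then $\mu$ has no mass at $\pm1$, and $\int|f|\,d\mu\leq C\|f\|_2$ for all $f\in H^2_\real$.
\end{lem}

\begin{pf}
Reflecting the zeros of $p$ out of $\ddd$ gives a real polynomial $\tilde p$ with $\|\tilde p\|_2=\|p\|_2$ and $|p|\leq\tilde p$ on $[-1,1]$. Hence $\int|p|\,d\mu\leq C\|p\|_2$. Evaluation at $\pm1$ is unbounded in this norm, so these points carry no mass. Fatou's lemma extends the inequality to $H^2_\real$.
\end{pf}

\begin{thm}\label{thm-Outer}
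A bounded linear operator $A$ on $H^2_\real$ satisfies $A(\ooo)\subset\ooo$ exactly when $\psi=A1$ is outer and one of the following holds:
\begin{enumerate}
\item $A=M_\psi C_\varphi$, where $\varphi\in\an(\ddd)$ and $\varphi(\ddd)\subset\ddd$;
\item $A$ is an averaging operator whose measure is carried by $(-1,1)$, and (\ref{averaging}) holds on all of $H^2_\real$.
\end{enumerate}
If in addition $A$ is causal, then $A=M_\psi C_\varphi$ with $\varphi(0)=0$.
\end{thm}

\begin{pf}
Since $\Sigma\subset\ooo$, necessity follows from Proposition~\ref{prop-dichotomy} with $\Omega=\ddd$ and $z_0=0$. The formulas extend from polynomials to $H^2_\real$ by continuity. In the second case this uses Lemma~\ref{lem-embedding}, which applies because $\int p\,d\mu=(Ap)(0)/\psi(0)$.

Let $A$ be causal. In the first case $\psi(0)\varphi(0)=0$, so $\varphi(0)=0$. In the second case $\int t^2\,d\mu=0$, so $Af=f(0)\psi$, which is $M_\psi C_\varphi f$ with $\varphi=0$.

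For sufficiency, let $f\in\ooo$. In the first case choose polynomials $p_k$ with $p_kf\rightarrow1$ in $H^2$. Since $C_\varphi$ is bounded, $(p_k\circ\varphi)(f\circ\varphi)\rightarrow1$, and so $f\circ\varphi$ is outer. In the second case we may assume $f>0$ on $(-1,1)$. Then $Af+t\psi$ is stable for all $t\geq0$, so $Af/\psi$ is the square of a function with positive real part, and such functions are outer. In both cases $Af$ is a product of outer functions.
\end{pf}

\section{Proof of the lifting theorem\label{sec-proof}}

Until the last paragraph of this section, $L:B\rightarrow\real^n$ is bounded and onto, and $n\geq1$. Call $v\in\real^n$ \emph{free} if for every compact $Q\subset G$ there is a continuous map $a:Q\times[-1,1]\rightarrow B$ such that
\[
a(u,0)=0\quad\mbox{ and }\quad L\bigl(ue^{a(u,s)}\bigr)=L(u)+sv.
\]
The main task is to find one non-zero free vector when some $\xi\cdot L$ is not elementary. Hadamard factorization, the tool used in \cite{Gl,KaZe,GiLa}, is not available. We first weaken the norm of $B$ as far as $L$ permits. A quadratic iteration then shows that $L$, multiplied by suitable exponentials, develops small point masses, since otherwise the norm could be weakened further. Amplifying these masses produces the free vector.

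We use two standard facts. First, $\lim\|f^k\|^{1/k}=\max_X|f|$ in any commutative real unital Banach algebra \cite[Ch.~1]{KuLi}. Second, let $U$ be a complex uniform algebra on a compact space. Its Choquet boundary is dense in its Shilov boundary, and each point $x$ of the Choquet boundary admits a \emph{peaking net}: a net $q_\alpha\in U$ with $\|q_\alpha\|=q_\alpha(x)=1$ that tends to $0$ uniformly outside each neighbourhood of $x$ \cite[\S\S2.2--2.3]{Br}.

The first two lemmas convert approximate solutions into exact ones. In both, $Y$ is a compact Hausdorff space and $Y_0\subset Y$ is closed, possibly empty.

\begin{lem}\label{lem-correction}
Let $\Lambda_y:B\rightarrow\real^n$, $y\in Y$, be surjective linear maps. Suppose that for every compact $Q\subset B$ and every $\varepsilon>0$ there is a continuous $b:Y\rightarrow B$, vanishing on $Y_0$, such that
\[
|L(e^{b(y)}f)-\Lambda_yf|\leq\varepsilon\qquad(y\in Y,\ f\in Q).
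\]
Then for every continuous $u:Y\rightarrow G$ there is a continuous $a:Y\rightarrow B$, vanishing on $Y_0$, such that $L(u(y)e^{a(y)})=\Lambda_y(u(y))$ for all $y$.
\end{lem}

\begin{pf}
The hypothesis implies that $\Lambda_y=L$ on $Y_0$. It also implies that $\Lambda_yf$ and $\Lambda_y(u(y))$ are continuous in $y$, being uniform limits of continuous functions. By compactness there are $h_1,\ldots,h_m\in B$ and $\delta>0$ such that, for every $y$, the $n\times m$ matrix with columns $\Lambda_yh_j$ has $n$th singular value at least $2\delta$.

Choose $b$ for $Q=u(Y)\cup\{h_1,\ldots,h_m\}$ and a small $\varepsilon$. The matrix $H(y)$ with columns $L(e^{b(y)}h_j)$ then has $n$th singular value at least $\delta$. So the solution $t(y)\in\real^m$ of least norm of
\[
H(y)t=\Lambda_y(u(y))-L(e^{b(y)}u(y))
\]
is continuous, vanishes on $Y_0$, and has norm at most $\varepsilon/\delta$. If $\varepsilon$ is small enough, then $a=b+\log(1+u^{-1}\sum t_jh_j)$ is defined by the power series and has the required properties.
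\end{pf}

\begin{lem}\label{lem-transfer}
Let $\iota:B\rightarrow B'$ be a continuous unital homomorphism of Banach algebras with dense range, and let $L=L'\iota$ with $L'$ bounded. Let $u:Y\rightarrow G$ and $a':Y\rightarrow B'$ be continuous, with $a'=0$ on $Y_0$. Then there is a continuous $a:Y\rightarrow B$, vanishing on $Y_0$, such that $L(ue^a)=L'(\iota(u)e^{a'})$. In particular, a vector that is free for $L'$ is free for $L$.
\end{lem}

\begin{pf}
The maps $\Lambda_yf=L'(e^{a'(y)}\iota f)$ have dense range, so they are onto. By a partition of unity, $a'$ is a uniform limit of maps $\iota b$ with $b:Y\rightarrow B$ continuous. Using the value $0$ for those members of the cover that meet $Y_0$, we get $b=0$ on $Y_0$. Now apply Lemma~\ref{lem-correction}.
\end{pf}

Let $\ppp$ be the set of submultiplicative seminorms $p\leq\|\cdot\|$ on $B$ with respect to which $L$ is bounded. Call the pair $(B,L)$ \emph{reduced} if $\|f\|=\max_X|f|$ for all $f\in B$, and $\ppp$ contains only the norm.

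\begin{prop}\label{prop-reduction}
If $L$ has no non-zero free vector, then there is a factorization $L=L'\iota$ as in Lemma~\ref{lem-transfer} with $(B',L')$ reduced.
\end{prop}

\begin{pf}
For $p\in\ppp$ let $B_p$ be the completion of $B/\ker p$, and put $\rho_p(f)=\lim p(f^k)^{1/k}$. By the spectral radius formula in $B_p$, this is a submultiplicative seminorm. It is at most $p$, and it increases with $p$. So for any non-empty chain $\mathcal{C}\subset\ppp$, the function $p_*=\inf_{p\in\mathcal{C}}\rho_p$ is a submultiplicative seminorm. We claim that $p_*\in\ppp$.

If not, the seminorm $v\mapsto\inf\{p_*(h)\,|\,Lh=v\}$ on $\real^n$ vanishes at some $v\neq0$. Given a compact $Q\subset G$, choose $h\in B$ and $p\in\mathcal{C}$ with
\[
Lh=v\quad\mbox{ and }\quad\rho_p(h)\max_{u\in Q}\|u^{-1}\|<1.
\]
The series $a'(u,s)=\log(1+shu^{-1})$ converges in $B_p$, uniformly on $Q\times[-1,1]$, and $ue^{a'}=u+sh$ in $B_p$. By Lemma~\ref{lem-transfer}, $v$ is free. This contradiction proves the claim.

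By Zorn's lemma $\ppp$ has a minimal element $p$, and the claim for the chain $\{p\}$ shows that $p=\rho_p$. Take $B'=B_p$. Both properties of a reduced pair pass from the dense image of $B$ to $B_p$.
\end{pf}

In the next three propositions $(B,L)$ is assumed to be reduced. Then $U=B+iB$ is a complex uniform algebra on $X$. It carries the isometric involution $h^*(x)=\overline{h(\bar x)}$, whose fixed set is $B$. Extend $L$ to a complex-linear map $U\rightarrow\complex^n$. Operator norms are taken on $U$, and we set $N=\|L\|+1$.

For a linear map $\Lambda$ on $U$ and $h\in U$, write $\Lambda[h]$ for the map $f\mapsto\Lambda(hf)$. Let $\rrr(r)$ be the set of maps $L[e^{a(1)}]$, where $a:[0,1]\rightarrow B$ is any continuous path such that
\[
a(0)=0\quad\mbox{ and }\quad\|L[e^{a(s)}]-L\|\leq r\quad(0\leq s\leq1).
\]
Every $\Lambda$ in the pointwise closure of $\rrr(r)$ satisfies $\|\Lambda-L\|\leq r$ and $\Lambda(h^*)=\overline{\Lambda(h)}$.

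The following estimate is the heart of the proof. Its lower bound is independent of $q$, however sharply $q$ is concentrated. The iteration on shrinking balls is of the kind familiar from Newton's method.

\begin{prop}\label{prop-iteration}
Let $0<r\leq1$, and let $q\in U$ satisfy $\|q\|=1$ and $\|qq^*\|\leq\eta$, where $\eta=2^{-13}r/N$. Then $\|\Lambda[q]\|>r/32$ for some $\Lambda\in\rrr(r)$.
\end{prop}

\begin{pf}
Suppose not. Put $r_k=2^{-k}r$ and $\gamma_k=2^{-2^k}r_k/16$. We show by induction that
\begin{equation}\label{decay}
\|\Lambda[q^{2^k}]\|\leq\gamma_k\quad\mbox{ for every }\Lambda\in\rrr(r_k).
\end{equation}
The case $k=0$ is our supposition. Assume (\ref{decay}) for $k$, let $h=q^{2^k}$, and fix $\Lambda\in\rrr(r_{k+1})$. For $t\in\complex$ the element $th+\bar th^*$ lies in $B$. Set
\[
F(t)=\Lambda[\exp(th+\bar th^*)].
\]
Follow a ray from $t=0$. As long as $\|F-L\|$ has not exceeded $r_k$, we have $F(t)\in\rrr(r_k)$. Then $\|F(t)[h]\|=\|F(t)[h^*]\|\leq\gamma_k$, so $F$ moves with speed at most $2\gamma_k$. Since $\|F(0)-L\|\leq r_{k+1}$, it follows that
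\[
F(t)\in\rrr(r_k)\quad\mbox{ for }\quad|t|\leq T=\frac{r_{k+1}}{2\gamma_k}.
\]

Any smooth function $H$ on the disk $|t|\leq T$, with values in a complex Banach space, satisfies
\begin{equation}\label{pompeiu}
\|\partial H(0)\|\leq T^{-1}\sup\|H\|+2T\sup\|\bar\partial\partial H\|.
\end{equation}
Indeed, by Green's formula the mean of $\partial H$ over the disk is bounded by the first term. By the Cauchy-Pompeiu formula, its mean over each circle $|t|=\rho\leq T$ differs from $\partial H(0)$ by at most the second term.

Apply (\ref{pompeiu}) to $H(t)=F(t)[h]$. Here $\|H\|\leq\gamma_k$ and $\partial H(0)=\Lambda[h^2]$, while $\bar\partial\partial H=F[h^2h^*]$ has norm at most $N\eta^{2^k}$. Hence
\[
\|\Lambda[h^2]\|\leq\frac{2\gamma_k^2}{r_{k+1}}+\frac{r_{k+1}}{\gamma_k}N\eta^{2^k}
=\frac{\gamma_{k+1}}{2}+8N(2\eta)^{2^k}.
\]
The last term is at most $\gamma_{k+1}/2$, because $2^k(8\eta)^{2^k}\leq(16\eta)^{2^k}\leq r/(512N)$. This proves (\ref{decay}) for all $k$.

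Taking $\Lambda=L$ gives $\|L[q^j]\|\leq N2^{-j/2}$ for every $j\geq0$, and likewise for $q^*$. So with $\theta=2^{-1/4}$ we have $\|L[q^j(q^*)^l]\|\leq N\theta^{j+l}$. Define
\[
p(f)=\inf\Bigl\{\sum\theta^{j+l}\|b_{jl}\|\ \Big|\ f=\sum q^j(q^*)^lb_{jl},\ b_{jl}\in U\Bigr\},
\]
where the sums are finite and $j,l\geq0$. This is a submultiplicative seminorm with $p\leq\|\cdot\|$ and $|Lf|\leq Np(f)$. Since $(B,L)$ is reduced, $p$ equals the norm on $B$. The elements $q^j+(q^*)^j$ and $i(q^j-(q^*)^j)$ of $B$ therefore have norm at most $2\theta^j$. Thus $1=\|q^j\|\leq2\theta^j$ for all $j$, which is absurd.
\end{pf}

For $R>0$ let $S_R$ denote the half-strip $\{\sigma\in\complex\,|\,\re\sigma\leq R,\ |\im\sigma|\leq R\}$. Call a functional \emph{finite} if it has the form (\ref{elementary}) with $\mu=0$.

\begin{prop}\label{prop-mass}
Suppose that some $\xi\cdot L$ is not elementary. Then there are $x\in X$ and a unit vector $v\in\complex^n$ with the following properties.
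\begin{enumerate}
\item If $\xi\in\real^n$ and $\xi\cdot L$ is finite, then $\xi\cdot v=0$.
\item For every compact $Q\subset B$ and all $R,\varepsilon>0$, there is a continuous $b:\complex\rightarrow B$, vanishing on a left half-plane, such that
\begin{equation}\label{mass}
\bigl|L(e^{b(\sigma)}f)-Lf-\re\bigl(e^\sigma f(x)v\bigr)\bigr|\leq\varepsilon\qquad(\sigma\in S_R,\ f\in Q).
\end{equation}
\end{enumerate}
\end{prop}

\begin{pf}
It is enough to find, for each $0<r\leq1$, a pair $(x,v)$ having these properties with $r+20r\|f\|$ in place of $\varepsilon$. Any cluster point of these pairs as $r\rightarrow0$ then satisfies the proposition, because a compact subset of $B$ is equicontinuous on $X$. So fix $r$.

\emph{Choice of the point.} Represent $L$ by a $\complex^n$-valued measure $m$ on the Shilov boundary of $U$. If the Choquet boundary had only finitely many non-real points, the Shilov boundary would lie in the union of $X_\real$ and a finite set. Every $\xi\cdot L$ would then be elementary. So there are infinitely many such points.

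The finite functionals of the form $\xi\cdot L$ make up a finite-dimensional space, so they involve only the points of one finite symmetric set $E\subset X$. Choose a non-real point $x\notin E$ of the Choquet boundary with $|m(\{x\})|\leq r$, and let $q_\alpha$ be a peaking net at $x$. Then
\[
\|q_\alpha q_\alpha^*\|\rightarrow0\quad\mbox{ and }\quad\|q_\alpha(f-f(x))\|\rightarrow0\quad(f\in U).
\]
For any bounded linear $\Lambda:U\rightarrow\complex^n$, the net $\Lambda(q_\alpha)$ converges to the mass at $x$ of any measure that represents $\Lambda$. We call this limit the mass of $\Lambda$.

\emph{Creation of a mass.} By Proposition~\ref{prop-iteration}, for large $\alpha$ there are $\Lambda_\alpha\in\rrr(r)$ and $g_\alpha=q_\alpha h_\alpha$, with $h_\alpha$ in the unit ball of $U$, such that $|\Lambda_\alpha(g_\alpha)|>r/32$. Pass to a subnet along which $\Lambda_\alpha\rightarrow\Lambda$ pointwise and $\Lambda_\alpha(g_\alpha)\rightarrow w\neq0$. Put $\kappa=r/(4N)$. The maps $\Lambda_\alpha[1+\kappa(g_\alpha+g_\alpha^*)]$ belong to $\rrr(2r)$, and they converge pointwise to
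\[
f\mapsto\Lambda f+\kappa f(x)w+\kappa f(\bar x)\bar w.
\]
The mass of this map differs from that of $\Lambda$ by $\kappa w$. So one of the two, say $\Lambda'$, has mass $w'\neq0$. The map $\Lambda'$ lies in the pointwise closure of $\rrr(2r)$, and hence $|w'|\leq3r$. Write
\[
2w'=e^{s_0}v,\quad\mbox{ where }|v|=1,\ s_0\in\real\mbox{ and }e^{s_0}\leq6r.
\]
If $\xi\cdot L$ is finite, it annihilates the ideal of functions in $U$ that vanish on $E$, and so does $\xi\cdot\Lambda'$. Thus $\xi\cdot\Lambda'$ is a combination of evaluations on $E$. As $x\notin E$, we get $\xi\cdot v=0$, which is property 1.

\emph{Amplification.} Integrating against a measure that represents $\Lambda'$ shows that
\begin{equation}\label{amplify}
\Lambda'\bigl(\exp(\zeta q_\alpha+\bar\zeta q_\alpha^*)f\bigr)\longrightarrow\Lambda'f+\re\bigl(e^{s_0}(e^\zeta-1)f(x)v\bigr),
\end{equation}
uniformly for $f\in Q$ and for $\zeta$ in bounded subsets of $\complex$. Define
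\[
\zeta(\sigma)=\begin{cases}\sigma-s_0&\mbox{ if }\re\sigma\geq s_0,\\
i(\re\sigma-s_0+1)\im\sigma&\mbox{ if }s_0-1\leq\re\sigma\leq s_0,\\
0&\mbox{ if }\re\sigma\leq s_0-1.\end{cases}
\]
This function is continuous and is bounded on $S_R$. For all $\sigma$,
\begin{equation}\label{ramp}
|e^{s_0}(e^{\zeta(\sigma)}-1)-e^\sigma|\leq3e^{s_0}\leq18r.
\end{equation}

Fix $q=q_\alpha$ so that the two sides of (\ref{amplify}) differ by at most $r/2$ for $\zeta\in\zeta(S_R)$ and $f\in Q$. The corresponding elements $\exp(\zeta q+\bar\zeta q^*)f$ form a relatively compact set. A bounded, pointwise convergent net of linear maps converges uniformly on such a set. So some $L[e^{a_1}]\in\rrr(2r)$ is within $r/2$ of $\Lambda'$ on it. Parametrize the path from $0$ to $a_1$ as $a:\real\rightarrow B$, with $a(s)=0$ for $s\leq s_0-2$ and $a(s)=a_1$ for $s\geq s_0-1$. Set
\[
b(\sigma)=a(\re\sigma)+\zeta(\sigma)q+\overline{\zeta(\sigma)}q^*.
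\]
Let $\sigma\in S_R$ and $f\in Q$. If $\re\sigma\geq s_0-1$, then (\ref{ramp}) and $\|\Lambda'-L\|\leq2r$ bound the left side of (\ref{mass}) by $r+20r\|f\|$. If $\re\sigma\leq s_0-1$, then $\|L[e^{b(\sigma)}]-L\|\leq2r$ and $|e^\sigma|\leq6r$, so the left side is at most $8r\|f\|$.
\end{pf}

The coefficient $e^\sigma$ in (\ref{mass}) cannot pass through $0$, as it must when parameters are present. The remedy is to use (\ref{mass}) twice.

\begin{prop}\label{prop-free}
Suppose that some $\xi\cdot L$ is not elementary. Then $L$ has a non-zero free vector.
\end{prop}

\begin{pf}
Take $x$ and $v$ from Proposition~\ref{prop-mass}. For $\tau\in\complex$ define $\Lambda_\tau:B\rightarrow\real^n$ by
\[
\Lambda_\tau f=Lf+\re\bigl(\tau f(x)v\bigr).
\]
Each $\Lambda_\tau$ is onto. For if $\xi\cdot\Lambda_\tau=0$, then $\xi\cdot L$ is finite, so $\xi\cdot v=0$. Hence $\xi\cdot L=0$ and $\xi=0$.

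Fix a closed disk $D\subset\complex$ centred at $0$, a compact $Q\subset B$, and $\varepsilon>0$. For $\tau\in D\setminus\{0\}$ put
\[
\sigma_1(\tau)=\log(\tau+2|\tau|)\quad\mbox{ and }\quad\sigma_2(\tau)=\log(2|\tau|)+i\pi,
\]
using the principal logarithm. Then $e^{\sigma_1}+e^{\sigma_2}=\tau$. Both functions take values in some $S_R$, and their real parts tend to $-\infty$ as $\tau\rightarrow0$.

Choose $b_1$ satisfying (\ref{mass}) for $Q,R,\varepsilon$, and let $\beta_1(\tau)=b_1(\sigma_1(\tau))$. This map vanishes near $\tau=0$, so it extends continuously to $D$. The set $Q'=\{e^{\beta_1(\tau)}f\,|\,\tau\in D,\ f\in Q\}$ is therefore compact, and the numbers $\sigma_2(\tau)-\beta_1(\tau)(x)$ lie in some $S_{R'}$. Choose $b_2$ satisfying (\ref{mass}) for $Q',R',\varepsilon$, and let
\[
\beta_2(\tau)=b_2\bigl(\sigma_2(\tau)-\beta_1(\tau)(x)\bigr).
\]
This too vanishes near $0$ and extends continuously to $D$. For $\tau\neq0$ and $f\in Q$,
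\begin{align*}
\bigl|L(e^{\beta_1+\beta_2}f)-L(e^{\beta_1}f)-\re\bigl(e^{\sigma_2}f(x)v\bigr)\bigr|&\leq\varepsilon,\\
\bigl|L(e^{\beta_1}f)-Lf-\re\bigl(e^{\sigma_1}f(x)v\bigr)\bigr|&\leq\varepsilon.
\end{align*}
Consequently
\begin{equation}\label{twice}
\bigl|L(e^{\beta_1(\tau)+\beta_2(\tau)}f)-\Lambda_\tau f\bigr|\leq2\varepsilon\qquad(\tau\in D,\ f\in Q).
\end{equation}

Choose $c\in\{1,i\}$ with $\re(cv)\neq0$. Given a compact $Q_0\subset G$, let $Y=Q_0\times[-1,1]$ and $Y_0=Q_0\times\{0\}$, and put $\tau(u,s)=cs/u(x)$. By (\ref{twice}), Lemma~\ref{lem-correction} applies to the family $\Lambda_{\tau(u,s)}$. Since
\[
\Lambda_{\tau(u,s)}(u)=L(u)+s\re(cv),
\]
the vector $\re(cv)$ is free.
\end{pf}

Proposition~\ref{prop-free} remains true when $(B,L)$ is not reduced. For suppose that $L$ has no non-zero free vector, and factor $L=L'\iota$ as in Proposition~\ref{prop-reduction}. By Lemma~\ref{lem-transfer}, $L'$ has no non-zero free vector either. So every $\xi\cdot L'$ is elementary on $B'$, and therefore every $\xi\cdot L$ is elementary on $B$.

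We can now prove Theorem~\ref{thm-Lifting} by induction on $n$. There is nothing to prove if $W=\{0\}$, which covers $n=0$. The zero functional is elementary, so $W$ lies in the range of $L$, and we may assume that $L$ is onto. If $W\neq\{0\}$, then some $\xi\cdot L$ is not elementary, and there is a free vector $v_0\neq0$. Let $\pi:\real^n\rightarrow\real^{n-1}$ be a linear surjection with kernel $\real v_0$. The subspace that the theorem associates with $\pi L$ contains $\pi W$. By induction there is a continuous $a_1:Y\rightarrow B$, vanishing wherever $v$ does, such that $\pi L(ue^{a_1})=\pi L(u)+\pi v$. Thus
\[
L(u)+v=L(ue^{a_1})+sv_0,
\]
where $s:Y\rightarrow\real$ is continuous and vanishes wherever $v$ does. Choose $R>\max|s|$. Let $a_0$ be the map provided by the freeness of $v_0$ for the compact set of values of $ue^{a_1}/R$. Then
\[
a=a_1+a_0\bigl(ue^{a_1}/R,\,s/R\bigr)
\]
vanishes wherever $v$ does, and $L(ue^a)=L(u)+v$. Theorem~\ref{thm-Lifting} is proved.

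\section{Conclusions\label{sec-conclusions}}

The product-composition model of \cite{GiLaMa,GiLa} was derived on the assumption that a filter preserves all complex minimum-phase signals. Theorem~\ref{thm-Outer} shows what survives when only real signals are tested. The model is incomplete in general, as the Hilbert matrix demonstrates, but it is exact for causal filters. A causal filter that preserves real minimum-phase signals is thus determined by its two responses $A1=\psi$ and $Az=\psi\varphi$.

For polynomials, Theorem~\ref{thm-General} identifies where the real and complex theories part. If $\Omega_1$ contains no real interval, every preserver of rank at least 3 is a product-composition operator, just as over $\complex$. The additional operators all come from intervals in $\Omega_1$, and the second example in (\ref{examples}) shows that they can be bijective and degree-preserving.

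For Banach algebras, Theorem~\ref{thm-Lefschetz} reduces the homotopy theory of linear sections of $G$ to sections cut out by elementary functionals. Neither term in (\ref{elementary}) can be dropped. In $C([0,1],\real)$ the kernel of the integral misses $G$ altogether. In $\complex^2$ the diagonal meets $G$ in a set with the homotopy type of a circle, whereas $G$ has that of a torus.

The proof of the lifting theorem uses Zorn's lemma and weak compactness, and it gives no bound on $a$. Effective bounds in the disk algebra would control the degree of a stable polynomial with prescribed linear data. We also do not know whether, for complex algebras, $a$ can be chosen holomorphic when $u$ and $v$ depend holomorphically on a point of a Stein manifold. A positive answer would strengthen Theorem~\ref{thm-Lifting} to an Oka principle.

\begin{thebibliography}{99}

\bibitem{BoBr} J.~Borcea and P.~Br\"and\'en, P\'olya-Schur master theorems for circular domains and their boundaries, \emph{Ann. of Math.} 170 (2009), 465--492.

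\bibitem{BrCh} P.~Br\"and\'en and M.~Chasse, Classification theorems for operators preserving zeros in a strip, arXiv:1402.2795.

\bibitem{Br} A.~Browder, \emph{Introduction to Function Algebras}, Benjamin, New York, 1969.

\bibitem{FaWh} N.~Farnum and R.~Whitley, Functionals on real $C(S)$, \emph{Canad. J. Math.} 30 (1978), 490--498.

\bibitem{FoLa} F.~Forstneri\v{c} and F.~L\'arusson, The parametric h-principle for minimal surfaces in $\real^n$ and null curves in $\complex^n$, \emph{Comm. Anal. Geom.} 27 (2019), 1--45.

\bibitem{GaRa} R.~V.~Garimella and N.~V.~Rao, Closed subspaces of finite codimension in some function algebras, \emph{Proc. Amer. Math. Soc.} 101 (1987), 657--661.

\bibitem{GiLa} P.~C.~Gibson and M.~P.~Lamoureux, Constructive solutions to P\'olya-Schur problems, arXiv:1108.0043.

\bibitem{GiLaMa} P.~C.~Gibson, M.~P.~Lamoureux and G.~F.~Margrave, Outer preserving linear operators, \emph{J. Funct. Anal.} 261 (2011), 2656--2668.

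\bibitem{Gl} A.~M.~Gleason, A characterization of maximal ideals, \emph{J. Analyse Math.} 19 (1967), 171--172.

\bibitem{HaLe} H.~A.~Hamm and L\^e D.~T., Un th\'eor\`eme de Zariski du type de Lefschetz, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 317--355.

\bibitem{Ja85} K.~Jarosz, Finite codimensional ideals in function algebras, \emph{Trans. Amer. Math. Soc.} 287 (1985), 779--785.

\bibitem{Ja91} K.~Jarosz, Generalizations of the Gleason-Kahane-\.Zelazko theorem, \emph{Rocky Mountain J. Math.} 21 (1991), 915--921.

\bibitem{KaZe} J.-P.~Kahane and W.~\.Zelazko, A characterization of maximal ideals in commutative Banach algebras, \emph{Studia Math.} 29 (1968), 339--343.

\bibitem{Kr} J.-L.~Krivine, Anneaux pr\'eordonn\'es, \emph{J. Analyse Math.} 12 (1964), 307--326.

\bibitem{KuLi} S.~H.~Kulkarni and B.~V.~Limaye, \emph{Real Function Algebras}, Marcel Dekker, New York, 1992.

\bibitem{Int} \emph{Linear operators preserving polynomials with all zeros in an interval}, preprint (2026), arXiv:2612.33080.

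\bibitem{MaRa} J.~Mashreghi and T.~Ransford, A Gleason-Kahane-\.Zelazko theorem for modules and applications to holomorphic function spaces, arXiv:1510.08128.

\bibitem{Ra} N.~V.~Rao, Closed subspaces of finite codimension in regular self-adjoint Banach algebras, \emph{J. Funct. Anal.} 82 (1989), 237--258.

\bibitem{WaWh} C.~R.~Warner and R.~Whitley, Ideals of finite codimension in $C[0,1]$ and $L^1(\real)$, \emph{Proc. Amer. Math. Soc.} 76 (1979), 263--267.

\end{thebibliography}

\end{document}
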